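\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainprecise}{Theorem~\ref{thm:main}, precise form}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Counting independent sets in triangle-free graphs by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex triangle-free graph of average degree $d$.
Buys, van den Heuvel and Kang (2025) gave an explicit lower bound, of the form $\exp\bigl((1+o(1))\frac{(\log d)^2}{2d}n\bigr)$, on the number of independent sets of $G$.

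We give a simpler proof of their bound in its exact form.
We apply Shearer's averaging to the derivative of the independence polynomial, and verify the resulting differential inequality with one use of Chebyshev's integral inequality.
The proof covers all fugacities in $[0,3]$, where the original covers $[0,2]$.
The same induction also narrows the gap to the random graph, in the exponent per vertex, from $O(1/d)$ to $O(1/(d\log d))$, and does so at every fixed fugacity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Let $G=(V,E)$ be a finite simple graph.
We write $\mathcal{I}(G)$ for its family of independent sets, the empty set included, $i(G)$ for their number, and $\alpha(G)$ for their largest size.
A vertex $v$ has neighbourhood $N(v)$, degree $\deg(v)$, and closed neighbourhood $N[v]=N(v)\cup\{v\}$.
The graph with no vertices has average degree $0$ by convention.
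Logarithms are natural.

How small can $i(G)$ be when $G$ is triangle-free, with given order and average degree $d$?
The same question for $\alpha(G)$ is classical.
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS80} found the order of magnitude, and Shearer~\cite{She83} proved by a short induction that $\alpha(G)\ge(1+o(1))\frac{\log d}{d}|V|$.
For $\log i(G)$, Cooper and Mubayi~\cite{CoMu14} obtained a lower bound of order $\frac{(\log d)^2}{d}|V|$.
Cooper, Dutta and Mubayi~\cite{CDM14} reached the leading constant $1/4$.
Davies, Jenssen, Perkins and Roberts~\cite{DJPR18} reached the optimal constant $1/2$, with the maximum degree in place of $d$.
Buys, van den Heuvel and Kang then did so for the average degree.

\begin{theorem}[\cite{BHK25}]\label{thm:main}\mbox{}\\*
As $d\to\infty$, every triangle-free graph $G=(V,E)$ with average degree $d$ satisfies
\[\log i(G)\ge(1+o(1))\frac{(\log d)^2}{2d}|V|.\]
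\end{theorem}

\noindent
Their result controls several further terms.
To state it, let $W$ be the Lambert function, defined on $\mathbb{R}_{\ge0}$ by $W(z)e^{W(z)}=z$.
It is smooth, increasing and concave, and $W(z)\sim\log z$ as $z\to\infty$.
Let $\F_1(d)$ be the infimum of $\frac1{|V|}\log i(G)$ over the triangle-free graphs with $V\neq\varnothing$ and average degree at most $d$.
Throughout, removable singularities are filled in by continuity.

\begin{mainprecise}[\cite{BHK25}]\mbox{}\\*
For every $d\ge0$,
\[\frac{W(d)^2+2W(d)-W(2)^2-2W(2)}{2(d-2)}\le\F_1(d)\le\frac{W(d)^2+2W(d)}{2d}.\]
\end{mainprecise}

\noindent
The purpose of this note is to give a simpler, self-contained proof of the precise form.
Its difficulty lies in the lower bound, for which we know of only the original proof.
Recently Davies~\cite{Dav26} proved a degree-sequence bound, extending a small-fugacity result of Davies, Sandhu, Seo and Tan~\cite{DSST26}.
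That bound implies the asymptotic form of Theorem~\ref{thm:main}, but loses in the lower-order terms.
Davies also extended the precise lower bound to graphs with sparse neighbourhoods, by an argument that specialises to that of~\cite{BHK25} for triangle-free graphs.

Like~\cite{BHK25}, we start from Shearer's induction.
It deletes $N[v]$ for a uniformly random vertex $v$, and gives $\alpha(G)\ge f(d)|V|$ whenever $f$ is differentiable, convex and non-increasing, with
\begin{equation}\label{eq:shearer}
(x-x^2)f'(x)-(x+1)f(x)\ge-1 .
\end{equation}
We depart from~\cite{BHK25} in how this induction is made to count.

\subsection*{The hard-core model}\mbox{}\\
The \emph{independence polynomial} of $G$, or the partition function of the hard-core model at \emph{fugacity} $\lambda\ge0$, is
\[Z_G(\lambda)=\sum_{I\in\mathcal{I}(G)}\lambda^{|I|}.\]
Thus $Z_G(0)=1$ and $Z_G(1)=i(G)$.
Define $\F_\lambda(d)$ in the same way as $\F_1(d)$, with $Z_G(\lambda)$ in place of $i(G)$.

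The proof in~\cite{BHK25} fixes $\lambda$ and uses the recursion $Z_G=Z_{G-v}+\lambda Z_{G-N[v]}$.
It therefore follows two kinds of subgraph, and arrives at a differential inequality with a sum of two exponentials.
Checking this inequality is the hard step.
It takes a rational bound for the logarithm, an auxiliary function whose derivative has to be factorised, and a second auxiliary function to find the sign of one factor.

We let $\lambda$ vary, and use instead the standard identity
\begin{equation}\label{eq:derivative}
\frac{\mathrm{d}}{\mathrm{d}\lambda}Z_G(\lambda)=\sum_{v\in V}Z_{G-N[v]}(\lambda).
\end{equation}
It holds because both sides sum $\lambda^{|I|-1}$ over the pairs $(v,I)$ with $v\in I\in\mathcal{I}(G)$.
The right-hand side runs over exactly the subgraphs in Shearer's average, and $G-v$ does not occur.
The differential inequality now has a single exponential, and it follows from the positive correlation of two decreasing functions.
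Neither auxiliary function is needed.

\section{Proof}\label{sec:proof}

\noindent
We first carry out the induction (Lemma~\ref{lem:induction}), and then check that it applies to the function of~\cite{BHK25} (Lemma~\ref{lem:function}).
For a function of a fugacity and a degree, a dot denotes the derivative in the fugacity and a prime the derivative in the degree.

\begin{lemma}\label{lem:induction}\mbox{}\\*
Let $\Lambda>0$, and let $f_\lambda(x)$ be continuously differentiable in $(\lambda,x)\in[0,\Lambda]\times\mathbb{R}_{\ge0}$.
Suppose that $f_0=0$, that each $f_\lambda$ is convex and non-increasing, and that
\begin{equation}\label{eq:pde}
\dot f_\lambda(x)\le\exp\bigl((x-x^2)f_\lambda'(x)-(x+1)f_\lambda(x)\bigr)
\end{equation}
throughout.
Then every triangle-free graph $G$ with $n$ vertices and average degree $d$ satisfies $Z_G(\lambda)\ge e^{nf_\lambda(d)}$ for all $\lambda\in[0,\Lambda]$.
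\end{lemma}

\noindent
The exponent in~\eqref{eq:pde} is the left-hand side of~\eqref{eq:shearer}, and it comes from Shearer's computation.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
For $n\ge1$, choose a vertex $v$ uniformly at random, and let $G-N[v]$ have $n_v$ vertices and average degree $d_v$.
Since $N(v)$ is independent, deleting $N[v]$ removes exactly $\sum_{u\in N(v)}\deg(u)$ edges.
This number has mean $\frac1n\sum_{u}\deg(u)^2\ge d^2$.
Hence
\[\E[n_v]=n-d-1,\qquad \E[n_v(d_v-d)]\le(nd-2d^2)-d(n-d-1)=d-d^2.\]
The induction hypothesis, the convexity of $f_\lambda$, and $f_\lambda'(d)\le0$ give
\begin{align*}
\E\bigl[\log Z_{G-N[v]}(\lambda)\bigr]
&\ge\E\bigl[n_vf_\lambda(d)+n_v(d_v-d)f_\lambda'(d)\bigr]\\
&\ge nf_\lambda(d)+(d-d^2)f_\lambda'(d)-(d+1)f_\lambda(d).
\end{align*}
By~\eqref{eq:derivative}, Jensen's inequality and~\eqref{eq:pde}, for every $\lambda\in[0,\Lambda]$ we have
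\begin{equation}\label{eq:step}
\frac{\mathrm{d}}{\mathrm{d}\lambda}Z_G(\lambda)=n\,\E\bigl[Z_{G-N[v]}(\lambda)\bigr]\ge n\dot f_\lambda(d)\,e^{nf_\lambda(d)}=\frac{\mathrm{d}}{\mathrm{d}\lambda}e^{nf_\lambda(d)}.
\end{equation}
Both $Z_G(\lambda)$ and $e^{nf_\lambda(d)}$ equal $1$ at $\lambda=0$, so integration completes the induction.
\end{proof}

\noindent
The function in the next lemma comes from~\cite{BHK25}, as does the idea of writing it as an average to see that it is convex and monotone.
The new step is~\eqref{eq:key}.
It uses \emph{Chebyshev's integral inequality}: if $h$ and $k$ are non-increasing on a bounded closed interval, then the mean of $hk$ is at least the product of the means of $h$ and $k$.
To prove this, average $(h(y)-h(z))(k(y)-k(z))\ge0$ over $y$ and~$z$.

\begin{lemma}\label{lem:function}\mbox{}\\*
The hypotheses of Lemma~\ref{lem:induction} hold with $\Lambda=3$ and
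\[f_\lambda(x)=\frac{W(\lambda x)^2+2W(\lambda x)-W(2\lambda)^2-2W(2\lambda)}{2(x-2)}.\]
\end{lemma}

\begin{proof}
Put $w(y)=W(\lambda y)$ and $p(y)=\lambda e^{-w(y)}=W(\lambda y)/y$.
From these formulas,
\[yp=w,\qquad p'=-pw',\qquad \lambda\dot p=w'.\]
Differentiating the first identity and using the second gives $p=(1+w)w'=(w+\frac12w^2)'$.
Write $\avg{h}=\int_0^1h(2+t(x-2))\,\mathrm{d}t$ for the mean of a function $h$ between $2$ and $x$, and abbreviate $f_\lambda(x)$ to $f$.
Then
\begin{equation}\label{eq:mean}
f=\avg{p}\qquad\text{and}\qquad f+(x-2)f'=p(x).
\end{equation}
So $f$ is smooth in $(\lambda,x)$, vanishes at $\lambda=0$, and has $\dot f\ge0$.
As $w$ is concave and non-decreasing, $p$ is convex and non-increasing, and hence so is $f$.

It remains to prove~\eqref{eq:pde}, for which by continuity we may assume $\lambda>0$ and $x\ne2$.
The function $(y-2)p=w-2p$ has derivative $w'(1+2p)$, and both factors are non-increasing.
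Chebyshev's inequality therefore gives
\begin{equation}\label{eq:key}
\lambda e^{-w(x)}=p(x)=\avg{w'(1+2p)}\ge\avg{w'}\avg{1+2p}=\lambda\dot f\,(1+2f).
\end{equation}
Since $W(6)<1.44$, we have $0\le f\le f_3(0)=\frac14\bigl(W(6)^2+2W(6)\bigr)<\frac54$.
On $[0,\frac54]$ we have $e^s\le1+2s$, by convexity and $e^{5/4}<\frac72$.
Thus~\eqref{eq:key} yields $\dot f\le e^{-w(x)-f}$.
This implies~\eqref{eq:pde}, because by~\eqref{eq:mean} and $f'\le0$,
\[(x-x^2)f'-(x+1)f=-xp(x)-f-xf'\ge-w(x)-f.\qedhere\]
\end{proof}

\noindent
Together the lemmas prove the following, which for $\lambda\le2$ is~\cite[Thm.~5]{BHK25}.

\begin{theorem}\label{thm:lambda}\mbox{}\\*
For $0\le\lambda\le3$, every triangle-free graph $G=(V,E)$ with average degree $d$ satisfies
\[\log Z_G(\lambda)\ge\frac{W(\lambda d)^2+2W(\lambda d)-W(2\lambda)^2-2W(2\lambda)}{2(d-2)}\,|V|.\]
\end{theorem}

\noindent
As $f_\lambda$ is non-increasing, it follows that $\F_\lambda(d)\ge f_\lambda(d)$.
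Taking $\lambda=1$ proves the lower bound in both forms of Theorem~\ref{thm:main}.

\begin{remark}
The restriction on $\lambda$ served only to ensure that $e^f\le1+2f$.
As noted in~\cite{BHK25}, edgeless graphs show that some restriction is necessary.
An extension up to $\lambda\approx2.61$ is announced there without proof, together with numerical evidence for a larger range.
\end{remark}

\begin{remark}
Inequality~\eqref{eq:pde} also explains the shape of the bound.
Keeping only the highest power of $x$ in each coefficient leads to the equation $\dot f=\exp(-x^2f'-xf)=\exp(-x(xf)')$.
This is solved exactly by
\begin{equation}\label{eq:phi}
\varphi_\lambda(x)=\frac{W(\lambda x)^2+2W(\lambda x)}{2x}=\frac1x\int_0^xp(y)\,\mathrm{d}y,
\end{equation}
for which both sides equal $e^{-W(\lambda x)}$.
The function $\varphi_\lambda$ is the upper bound given by the random graph.
Moving the endpoint of the average from $0$ to $2$ compensates for the discarded terms.
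\end{remark}

\section{Sharpness}\label{sec:sharpness}

\noindent
The next proposition, with $\varphi_\lambda$ as in~\eqref{eq:phi}, completes the proof of the precise form of Theorem~\ref{thm:main}.
The construction and the first-moment argument are those of~\cite{BHK25}.
We replace the optimisation over the size of the independent set by the binomial theorem.

\begin{proposition}[\cite{BHK25}]\label{prop:upper}\mbox{}\\*
For all $\lambda\ge0$ and $d\ge0$ we have $\F_\lambda(d)\le\varphi_\lambda(d)$.
\end{proposition}

\begin{proof}
For $d=0$ the claim is $\log(1+\lambda)\le\lambda$.
Otherwise fix $0<c<d$, and let $\mathbf{G}$ be the binomial random graph $G(n,c/n)$.
Put $p=W(\lambda c)/c$, so that $\lambda e^{-cp}=p$ and $\varphi_\lambda(c)=p+\frac12cp^2$.
For $0\le k\le n$, the inequality $(k-pn)^2\ge0$ gives $\frac cn\binom k2\ge cpk-\frac12cp^2n-\frac12c$.
Therefore
\[\E[Z_{\mathbf{G}}(\lambda)]=\sum_{k=0}^n\binom nk\lambda^k\Bigl(1-\frac cn\Bigr)^{\binom k2}\le e^{c/2+cp^2n/2}(1+p)^n\le e^{c/2+\varphi_\lambda(c)n}.\]
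By Markov's inequality, $Z_{\mathbf{G}}(\lambda)\le ne^{c/2+\varphi_\lambda(c)n}$ with probability at least $1-1/n$.
As $n\to\infty$, the average degree of $\mathbf{G}$ is at most $d$ with probability tending to $1$, and $\mathbf{G}$ is triangle-free with probability tending to $e^{-c^3/6}>0$ (see~\cite[Sec.~3.3]{JLR00}).
So for large $n$ some graph has all three properties, and $\F_\lambda(d)\le\varphi_\lambda(c)$.
Now let $c\to d$.
\end{proof}

\noindent
For fixed $\lambda\in(0,3]$, the bounds in Theorem~\ref{thm:lambda} and Proposition~\ref{prop:upper} differ by $\Theta(1/d)$ as $d\to\infty$.
A second application of Lemma~\ref{lem:induction}, not needed for Theorem~\ref{thm:main}, shows that at this order the upper bound is the correct one.

\begin{theorem}\label{thm:sharper}\mbox{}\\*
For all $\lambda>0$ and $d>2$,
\[\varphi_\lambda(d)-\frac{3\lambda}{d\,W(\lambda d)}\le\F_\lambda(d)\le\varphi_\lambda(d).\]
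In particular, $\F_\lambda(d)=\varphi_\lambda(d)-O(1/(d\log d))$ for each fixed $\lambda>0$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Only the lower bound remains to be shown.
Put $u=W((x+1)\lambda e^{3\lambda})$, which equals $3\lambda$ at $x=2$.
Define a smooth function $g=g_\lambda(x)\ge0$ by $g_0=0$ and
\[\dot g=\frac{u-3\lambda}{\lambda(x-2)}=e^{3\lambda}\int_0^1W'\bigl((3+t(x-2))\lambda e^{3\lambda}\bigr)\,\mathrm{d}t>0.\]
The derivative $W'=e^{-W}/(1+W)$ is a convex decreasing function of the concave increasing function $W$, so it is convex and decreasing.
Hence $\dot g$ and $g$ are convex and non-increasing in $x$.

We claim that
\begin{equation}\label{eq:exact}
\log\dot g=-(x+1)\bigl((x-2)g\bigr)'.
\end{equation}
By continuity we may assume $x\neq2$.
Both sides vanish at $\lambda=0$.
For $\lambda>0$, the identity $zW'(z)=W(z)/(1+W(z))$ gives
\[\dot u-3=\frac{u-3\lambda}{\lambda(1+u)}\qquad\text{and}\qquad(x+1)u'=\frac{u}{1+u}.\]
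So both sides of~\eqref{eq:exact} have derivative $-u/(\lambda(1+u))$ in $\lambda$, which proves the claim.
The right-hand side of~\eqref{eq:exact} equals $(x-x^2)g'-(x+1)g+2g'$, and $g'\le0$.
Thus $g$ satisfies~\eqref{eq:pde} for all $\lambda\ge0$, and Lemma~\ref{lem:induction} gives $\F_\lambda(d)\ge g_\lambda(d)$.

Finally, take $x=d$ and $w=W(\lambda d)$.
The function $s\mapsto W(e^s)$ has the increasing derivative $W(e^s)/(1+W(e^s))$, so $u\ge W(\lambda de^{3\lambda})\ge w+3\lambda w/(1+w)$.
It follows that
\[(d-2)\dot g\ge\frac w\lambda-\frac3{1+w}=\frac{\mathrm{d}}{\mathrm{d}\lambda}\Bigl(w+\frac{w^2}2-\frac{3e^w}{d}\Bigr).\]
Integrating from $0$ and using $e^w/d=\lambda/w$, we obtain
\[d\cdot g_\lambda(d)\ge(d-2)g_\lambda(d)\ge w+\frac{w^2}2-\frac{3\lambda}{w}.\qedhere\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\noindent
Through identity~\eqref{eq:derivative}, Shearer's computation for the independence number applies unchanged to the independence polynomial.
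This shortens the proof of Theorem~\ref{thm:main} and sharpens its error term.
We do not know the true order of $\varphi_\lambda(d)-\F_\lambda(d)$.

Buys, van den Heuvel and Kang~\cite{BHK25} also conjectured a lower bound on the occupancy fraction of a triangle-free graph with $n$ vertices and average degree $d$.
With $f_\lambda$ as in Lemma~\ref{lem:function}, its precise form says that
\[\frac{\mathrm{d}}{\mathrm{d}\lambda}Z_G(\lambda)\ge n\dot f_\lambda(d)\,Z_G(\lambda)\qquad\text{for }0<\lambda\le1.\]
Inequality~\eqref{eq:step} is the weaker statement in which the last factor is replaced by its lower bound $e^{nf_\lambda(d)}$.
Our argument does not prove the conjecture, since it never compares $Z_{G-N[v]}$ with $Z_G$ at the same fugacity.

\end{document}
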